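# A short proof that associahedra minimize the face numbers of planar secondary polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Santos proved that the secondary polytope of $n$ points in general position in the plane has at least as many faces of each dimension as the $(n-3)$-dimensional associahedron. We give a short proof by linear algebra in the space of heights. It rests on a normal form for height functions and on one linear identity, whose two sides describe a regular subdivision at a hull vertex and away from it.

## 1. Introduction

A planar point set is in *general position* if no three of its points are collinear.

**Theorem (Fernández–Santos [FS]).** *Let $A$ be a set of $n\ge3$ points in general position in the plane, and let $0\le k\le n-3$. The secondary polytope $\Sigma(A)$ has at least as many $k$-dimensional faces as the $(n-3)$-dimensional associahedron, that is, at least*
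$$\frac1{n-1}\binom{n-3}{k}\binom{2n-4-k}{n-2}.$$

**Previous work.** Welzl conjectured that convex position minimizes the number of partial triangulations. Kupavskii, Volostnov and Yarovikov [KVY] proved this by encoding the link of a hull vertex as a sign vector and applying induction to subconfigurations beyond the link. Fernández and Santos extended their method to obtain the Theorem, and theirs is the only proof I know. Most of its work lies in three geometric steps:

1. classifying the stars of the vertex by three-valued signatures;
2. extending each "extended star" to a regular subdivision, by propagating heights along the link, checking convexity on an auxiliary unbounded complex, and perturbing;
3. constructing "well-formed" refinements and computing their dimensions cell by cell.

**What is new.** The proof below needs none of these three constructions. We expand the indicator function of the hull vertex in certain bases of the space of heights, and move the negative terms to the other side. The resulting identity (4) supplies the required height function in closed form. Regularity never has to be checked, because we work only with heights. All face dimensions are handled at once by the surjectivity of one linear map. The "rubber band" lemma of [KVY], on which [FS] relies, becomes an immediate consequence of the uniqueness of a normal form.

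The outer induction is that of [KVY] and [FS]: our sets $U$ and our blocks correspond to their sign vectors and negative intervals. No lemma of either paper is assumed. We use only the standard descriptions of the faces of secondary polytopes and associahedra, recalled next.

## 2. Preliminaries

We write $f\succeq g$ if the polynomial $f-g$ has nonnegative coefficients.

### Secondary cones

Let $H(A)$ be the space of functions $A\to\mathbb R$ modulo affine functions. It has dimension $n-3$. A *cell* of $\omega\in H(A)$ is a set of at least three points that is the zero set of a nonnegative representative of $\omega$. These are the maximal cells of the regular subdivision induced by $\omega$. A *secondary cone* is an equivalence class of $H(A)$ under the relation of having the same cells.

By the theorem of Gelfand, Kapranov and Zelevinsky ([GKZ, Ch. 7], [DRS, Ch. 5]), the secondary cones are the relatively open cones of the normal fan of $\Sigma(A)$. Thus they are convex and finite in number, and those of codimension $k$ correspond bijectively to the $k$-faces. The face polynomial of $\Sigma(A)$ is therefore
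$$f_A(t)=\sum_{K\text{ secondary cone}}t^{\operatorname{codim}K}.$$
For a two-point set $B$ we have $H(B)=0$ and $f_B=1$.

The following standard observation lets us restrict to subconfigurations.

**Lemma 1.** *Let $B\subseteq A$ be the zero set of a nonnegative representative of $\alpha\in H(A)$. For all $\omega$ near $\alpha$, the cells of $\omega|_B\in H(B)$ are exactly the cells of $\omega$ contained in $B$.*

*Proof.* Represent $\omega$ by a function close to the given representative of $\alpha$. An affine function $\ell$ that agrees with $\omega$ at three points of $B$ is close to $0$ on $A$, so $\omega-\ell>0$ on $A\setminus B$. Hence $\omega-\ell$ is nonnegative on $A$ if and only if it is nonnegative on $B$, and all its zeros lie in $B$. ∎

### The associahedron

Let $F_m(t)$ be the face polynomial of the $(m-1)$-dimensional associahedron, and put $F_0=1$. The faces correspond to the dissections of a convex $(m+2)$-gon by noncrossing diagonals. Their numbers are given by the formula in the Theorem, with $n=m+2$ [Lee]. A dissection with $d$ diagonals contributes the weight $t^{m-1-d}$ to $F_m$.

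Gluing two dissected polygons along a side multiplies their weights, so
$$F_{j+k}\succeq F_jF_k\qquad(j,k\ge0).\tag{1}$$

For $m\ge1$ put $I=\{1,\dots,m-1\}$. For $U\subseteq I$ let $G_U=\prod F_{u'-u-1}$, where the product runs over consecutive elements $u<u'$ of $U\cup\{0,m\}$. Then
$$F_m=\sum_{U\subseteq I}(1+t)^{|U|}\,G_U.\tag{2}$$
To see this, label the vertices $a,p_0,\dots,p_m$ in cyclic order. Sort the dissections by the set $U$ of those $i\in I$ for which $p_i$ shares a region with $a$. Given $U$, each diagonal $ap_u$ with $u\in U$ is present (factor $1$) or absent (factor $t$), and the polygons $p_up_{u+1}\cdots p_{u'}$ are dissected arbitrarily.

## 3. A normal form for heights

Let $A$ have $m+2\ge3$ points, and keep $I=\{1,\dots,m-1\}$. Fix a vertex $a$ of the convex hull of $A$. Choose coordinates in which $a=(0,0)$ and the other points are
$$p_j=y_j\,(\xi_j,1),\qquad y_j>0,\qquad \xi_0<\xi_1<\dots<\xi_m .$$
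For each $i\in I$ define two functions on $A$:

- the *push* $e_i$ is the indicator function of $p_i$;
- the *fold* $v_i(x,y)=|x-\xi_iy|$ bends along the line $ap_i$.

**Lemma 2.** *Every $\omega\in H(A)$ has a unique **normal form***
$$\omega=\sum_{i\in I}(b_iv_i+d_ie_i),\qquad b_i,d_i\ge0,\quad b_id_i=0 .$$
*Which coefficients are positive depends only on the secondary cone of $\omega$.*

This is a coordinate version of the classical fact that the secondary polytope of points on a line is a combinatorial cube [GKZ, Ch. 7].

*Proof.* Choose a representative with $\omega(a)=0$, and put $q_j=(\xi_j,\ \omega(p_j)/y_j)$. Pushes and folds vanish at $a$. So the displayed equation holds in $H(A)$ exactly when its two sides differ by a linear function $\lambda x+\mu y$. Evaluating at $p_j$ and dividing by $y_j$, this reads
$$\frac{\omega(p_j)}{y_j}=\varphi(\xi_j)+\frac{d_j}{y_j},\qquad\text{where }\ \varphi(\xi)=\lambda\xi+\mu+\sum_{i\in I}b_i|\xi-\xi_i|$$
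and $d_0=d_m=0$.

Every continuous function on $[\xi_0,\xi_m]$ that is affine between consecutive $\xi_j$ has exactly one expression of the form $\varphi$, with $2b_i$ its jump in slope at $\xi_i$. The conditions on the coefficients say that $\varphi$ is convex, that no $q_j$ lies below its graph, and that the ends and corners of the graph are among the $q_j$. Exactly one graph has these properties: the lower boundary of $\operatorname{conv}\{q_0,\dots,q_m\}$. This proves existence and uniqueness.

The nonnegative representatives of $\omega$ that vanish at $a$ are the functions $\omega-\lambda x-\mu y$ for which no $q_j$ lies below the line $\xi\mapsto\lambda\xi+\mu$. Hence the cells containing $a$ are the sets $\{a\}\cup\{p_j:q_j\in E\}$, where $E$ is an edge of this lower boundary. So $d_i>0$ if and only if $p_i$ lies in none of these cells, and $b_i>0$ if and only if it lies in two. ∎

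## 4. Proof of the Theorem

We prove $f_A\succeq F_m$ by induction on $m=|A|-2$. For $m\le1$ both sides equal $1$, so let $m\ge2$.

### Step 1. The identity

For $V\subseteq I$, put $r_i=v_i$ if $i\in V$, and $r_i=e_i$ if $i\in I\setminus V$. A nontrivial linear relation among the $r_i$ would, after moving its negative terms to the other side, give two normal forms of one element. So these $m-1$ vectors form a basis of $H(A)$. Write $s_i(\omega)$ for the coordinates of $\omega$ in this basis. Expand the indicator function $e_a$ of $a$:
$$e_a=\sum_{i\in I}c_ir_i.\tag{3}$$

No $c_i$ is zero. Indeed, let $j<i<k$ be the nearest indices on either side of $i$ in $V\cup\{0,m\}$. Every basis function other than $r_i$ is linear on $\{a,p_j,p_i,p_k\}$. But $e_a$ is not affine on this set, since $p_j,p_i,p_k$ are not collinear.

Put $U=\{i:c_i<0\}$ and $D=\{i:c_i>0\}=I\setminus U$. Rearranging (3) gives
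$$\alpha:=\;e_a+\sum_{i\in U}|c_i|\,r_i\;=\;\sum_{i\in D}c_i\,r_i .\tag{4}$$

*The map $V\mapsto U$ is a bijection on the subsets of $I$.* Suppose that $V'$, with basis $r_i'$ and coefficients $c_i'$, gives the same $U$ as $V$. Eliminating $e_a$ yields
$$\sum_{i\in D}c_ir_i+\sum_{i\in U}|c_i'|\,r_i'=\sum_{i\in D}c_i'r_i'+\sum_{i\in U}|c_i|\,r_i .$$
Both sides are normal forms, so they use the same folds. Thus $V=V'$, and the map is injective, hence bijective.

### Step 2. Disjoint orthants

Consider the half-open orthant
$$O_V=\{\omega\in H(A):\ s_i(\omega)\ge0\text{ for }i\in U,\ \ s_i(\omega)>0\text{ for }i\in D\}.$$
If $\omega\in O_V$, then by (3) all coordinates of $\omega-\varepsilon e_a$ are positive for small $\varepsilon>0$. So $\omega$ determines $V$, as the set of folds in the normal form of $\omega-\varepsilon e_a$. Hence *the sets $O_V$ are pairwise disjoint.*

For $\omega\in O_V$, the expansion $\sum s_i(\omega)r_i$ is the normal form of $\omega$. Lemma 2 therefore gives:

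> $(\ast)$ A secondary cone that meets $O_V$ is contained in $O_V$, and each $s_i$ is either zero throughout that cone or positive throughout it.

### Step 3. Blocks

Fix $V$. Delete from the sequence $p_0,\dots,p_m$ the points $p_i$ with $i\in U\setminus V$. Cut what remains at each $p_i$ with $i\in U\cap V$, the cut point belonging to both adjacent pieces. Call the pieces *blocks*. Each block has at least two points, and none contains $a$.

Let $B$ be a block. The function $e_a$ and the pushes $r_i$ with $i\in U\setminus V$ are nonnegative and vanish on $B$. For $i\in U\cap V$, the block lies in a closed half-plane bounded by the line $ap_i$. After subtracting a linear function, the fold $r_i$ vanishes on that half-plane and is positive off it.

Insert these representatives into the first expression for $\alpha$ in (4). The sum is positive outside $B$, because a point outside $B$ is $a$, or was deleted, or lies strictly beyond the cut at an end of $B$. Thus:

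> $(\ast\ast)$ The elements $\alpha$ and $r_i$ $(i\in U)$ restrict to $0$ in $H(B)$, and $B$ is the zero set of a nonnegative representative of $\alpha$.

### Step 4. Counting the cones in one orthant

We claim that
$$\sum_{K\subseteq O_V}t^{\operatorname{codim}K}\ \succeq\ (1+t)^{|U|}\prod_{B}f_B,\tag{5}$$
where $K$ runs over secondary cones of $A$, and $B$ over the blocks. Consider the linear map
$$\pi:H(A)\longrightarrow\mathbb R^U\times\prod_BH(B),\qquad \omega\longmapsto\big((s_i(\omega))_{i\in U},\ (\omega|_B)_B\big).$$
We have $\pi(\alpha)=0$, by $(\ast\ast)$ and the second expression for $\alpha$ in (4).

The map $\pi$ is onto. Each block after the first meets the union of the earlier ones in a single point, so arbitrary functions on the blocks can be glued after adding constants. Adding multiples of the $r_i$ with $i\in U$ then adjusts the coordinates $s_i$ freely. By $(\ast\ast)$, this does not change the restrictions to the blocks.

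Call a *box* a product of one of the sets $\{0\}$, $(0,\infty)$ for each $i\in U$ and of one secondary cone for each block. The boxes are disjoint, and the sum of $t^{\operatorname{codim}X}$ over all boxes $X$ is the right side of (5). It suffices to assign to each box, injectively, a secondary cone in $O_V$ of the same codimension.

By (4) and $(\ast\ast)$, there is an open ball $N$ around $\alpha$ on which $s_i>0$ for all $i\in D$ and Lemma 1 applies to every block. For a box $X$, let
$$Q=N\cap\pi^{-1}(X)\subseteq O_V .$$
Since $\pi$ is onto and $\pi(\alpha)=0$ lies in the closure of $X$, the convex set $Q$ is nonempty and has the same codimension as $X$.

If a secondary cone $K$ meets $Q$, then $K\cap N\subseteq Q$. Indeed, on $K\cap N$ the signs of the $s_i$ are constant by $(\ast)$, and the cells of each $\omega|_B$ are constant by Lemma 1. So $Q$ is a finite union of nonempty sets $K\cap N$, and one of these has the same dimension as $Q$. Since $N$ is open, this $K$ has the same codimension as $X$. It lies in $O_V$ by $(\ast)$, and it determines $X$ because $\pi(K\cap N)\subseteq X$. This proves (5).

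### Step 5. Summing

A block $B$ consists of two ends $p_j,p_k$, with $j,k\in U\cup\{0,m\}$, and the points $p_i$ with $j<i<k$ and $i\notin U$. So $|B|-2$ is the sum of $u'-u-1$ over the consecutive elements $u<u'$ of $U\cup\{0,m\}$ that lie in $[j,k]$. The induction hypothesis and (1) give
$$\prod_Bf_B\ \succeq\ \prod_BF_{|B|-2}\ \succeq\ G_U .$$
Now sum (5) over $V$. The orthants $O_V$ are disjoint and $V\mapsto U$ is a bijection, so by (2),
$$f_A\ \succeq\ \sum_{U\subseteq I}(1+t)^{|U|}\,G_U\ =\ F_m .\qquad∎$$

**Credit for two standard devices.** The bijection in Step 1 is an instance of the bijectivity of the outmap of a unique sink orientation of a cube [SW]. Making cones half-open by means of a generic direction, as in Step 2, is a familiar tool in lattice point enumeration; see for example [KV]. Both were proved above in the form needed.
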